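\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sd}{\mathtt{sd}}
\newcommand{\vsd}{\mathrm{sd}}
\newcommand{\fun}{\mathtt{fun}}
\newcommand{\vfun}{\mathrm{fun}}
\newcommand{\R}{\mathbb{R}}

\title{Functionality of semialgebraic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Functionality measures how many vertices are needed to determine the neighbourhood of another vertex.
We show that in every semialgebraic class of graphs in $\R^d$, the $n$-vertex graphs have functionality $O(n^{(d-1)/(2d-1)})$.
This order is attained whenever the adjacency relation satisfies a curvature condition, for instance by unit ball graphs. In particular, the maximum functionality of unit disk graphs is $\Theta(n^{1/3})$.
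For symmetric difference the corresponding order is $n^{1-1/d}$, and we also determine its maximum on interval graphs, which is $\Theta(n^{1/3})$.
Finally, we show that the functionality of general graphs cannot be approximated within $n^{1/2-\varepsilon}$ in polynomial time unless $\mathsf{NP}\subseteq\mathsf{BPP}$. Here the exponent $1/2$ is optimal.
\end{abstract}

\section{Introduction}

Graph functionality arose as a tool for counting the graphs in a hereditary class~\cite{ACLZ15} and was first studied as a parameter in~\cite{AAL21}.
Geometric classes have been among its main test cases.
Dallard, Lozin, Milani\v{c}, \v{S}torgel and Zamaraev~\cite{DLMSZ} proved that it is bounded on interval graphs but not on intersection graphs of boxes in $\R^3$, where their examples have functionality of order $\log n/\log\log n$.
Dvo\v{r}\'ak et al.~\cite{DFOPSV} then found that the parameter can be far larger. Incidence graphs of finite projective planes have functionality $\Theta(\sqrt n)$, and every $n$-vertex graph has functionality $O(\sqrt{n\log n})$.
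Projective planes have VC-dimension~$2$, so bounded VC-dimension does not lower the exponent $1/2$.

This raises the question of how large the functionality of a graph defined by real geometry can be.
We answer it for semialgebraic graphs, whose vertices are points of $\R^d$ and whose edges are given by a fixed Boolean combination of polynomial inequalities (see Section~\ref{sec:pre} for definitions). They include the intersection graphs of boxes, balls and segments.
We prove that the functionality of such graphs is
\[
O\bigl(n^{\frac{d-1}{2d-1}}\bigr),
\]
and that this is tight up to a constant factor in every dimension.
The extremal classes need not be contrived: the bound is attained by every adjacency relation that is \emph{curved} at a single pair of points.
Examples are unit ball graphs and dot product graphs.
The same lower bound holds for unit boxes in $\R^d$ as soon as they may be tilted by an arbitrarily small angle.

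We are not aware of an earlier upper bound for semialgebraic graphs other than the one valid for all graphs.
Our proof combines the regularity lemma of Tidor and Yu~\cite{TY} with an argument from learning theory~\cite{HLW,Hau}.
As for lower bounds, the arguments for boxes and for projective planes in~\cite{DLMSZ,DFOPSV} use sparse graphs in which any two vertices have few common neighbours. Applied to extremal point-line configurations, they give the exponent $1/3$ for one semialgebraic class in $\R^2$.
To treat all dimensions and all curved relations, we work with dense graphs and let pairs of nearby points play the role of neighbours.

We also consider the symmetric difference of a graph. For semialgebraic graphs in $\R^d$ its maximum has order $n^{1-1/d}$, so for $d\ge2$ the two parameters have different exponents.
For interval graphs, the constructions in~\cite{DLMSZ,DFOPSV} give $\Omega(n^{1/4})$, and an upper bound of $O(n^{1/3})$ is proved in~\cite{DFOPSV}. We close this gap.

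Our last result concerns computation. The recognition problem for functionality was raised in~\cite{DLMSZ}, and it is known that recognising graphs of symmetric difference at most $8$ is $\mathsf{coNP}$-complete~\cite{BDSZ}.
We show that, unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no polynomial-time algorithm estimates functionality substantially better than the general upper bound does.

Section~\ref{sec:pre} collects definitions and the results that we quote.
The upper bounds are proved in Section~\ref{sec:upper} and the lower bound on functionality in Section~\ref{sec:lower}.
Section~\ref{sec:sd} contains the constructions for symmetric difference and Section~\ref{sec:hard} the hardness result.
Section~\ref{sec:con} gives a summary and some open problems.

\section{Preliminaries}
\label{sec:pre}

Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. We write $N(x)$ for the neighbourhood of a vertex $x$ and $\omega(G)$ for the clique number of $G$.
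A vertex \emph{splits} a set $X$ if it lies outside $X$ and has both a neighbour and a non-neighbour in $X$.

A vertex $x$ of $G$ is a \emph{function} of a set $S\subseteq V(G)\setminus\{x\}$ if any two vertices outside $S\cup\{x\}$ with the same neighbours in $S$ are either both adjacent or both non-adjacent to $x$. Equivalently,
\begin{equation}\label{eq:pairs}
\text{every pair split by $x$ either meets $S$ or is split by a vertex of $S$.}
\end{equation}
The least size of such a set is $\vfun(x)$. The number of vertices splitting $\{x,y\}$ is $\vsd(x,y)$.
The \emph{functionality} and the \emph{symmetric difference} of $G$ are
\[
\fun(G)=\max_H\min_{x}\vfun_H(x)
\qquad\text{and}\qquad
\sd(G)=\max_H\min_{x\ne y}\vsd_H(x,y),
\]
where $H$ ranges over the induced subgraphs of $G$ with at least one and at least two vertices, respectively.
Neither parameter increases when vertices are deleted. For our lower bounds it therefore suffices to construct graphs whose orders form a sequence with bounded ratios.

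\begin{definition}
Let $\sim$ be a symmetric relation on $\R^d$. The \emph{class of $\sim$} consists of the graphs $G$ for which there is a map $\pi:V(G)\to\R^d$ such that distinct vertices $x,y$ are adjacent exactly when $\pi(x)\sim\pi(y)$.
It is a \emph{semialgebraic class in $\R^d$} if $\sim$ is determined by the signs of finitely many real polynomials.
\end{definition}

For example, the relations $\|x-y\|_2\le1$ and $\langle x,y\rangle\ge1$ give the \emph{unit ball graphs} and the \emph{dot product graphs} in $\R^d$. Constants in asymptotic notation may depend on the relation.

The \emph{VC-dimension} of a family $\mathcal F$ of sets is the largest size of a set $Z$ such that every subset of $Z$ has the form $Z\cap T$ with $T\in\mathcal F$. The VC-dimension of a graph is that of its family of neighbourhoods.
It is a standard consequence of Warren's theorem~\cite{War} that VC-dimension is bounded in every semialgebraic class.
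We need two further results.

\begin{theorem}[Haussler, Littlestone and Warmuth~\cite{HLW}]\label{thm:HLW}
A finite family $\mathcal F$ of VC-dimension at most $v$ contains at most $v|\mathcal F|$ pairs of sets that differ in exactly one element.
\end{theorem}

A pair $(X,Y)$ of subsets of $\R^d$ is \emph{homogeneous} if $x\sim y$ holds for all $(x,y)\in X\times Y$ or for none.

\begin{theorem}[Tidor and Yu~{\cite[Theorem~1.3]{TY}}]\label{thm:TY}
For every semialgebraic relation on $\R^d$ there is a constant $C$ with the following property. For every $0<\varepsilon\le1$, every finite set $V\subset\R^d$ has two partitions $\Pi,\Pi'$, each with at most $C\varepsilon^{-d}$ parts, such that the sum of $|X||Y|$ over the non-homogeneous pairs $(X,Y)\in\Pi\times\Pi'$ is at most $\varepsilon|V|^2$.
\end{theorem}

\section{Functionality of semialgebraic graphs is $O(n^{(d-1)/(2d-1)})$}
\label{sec:upper}

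If a set $X$ is split by $s$ vertices, then clearly its members have functionality at most $|X|+s$. The next lemma shows that for one of them the second term can be divided by $|X|$. Its proof uses a weighted form of Theorem~\ref{thm:HLW}, in the manner of Haussler's proof of the packing lemma~\cite{Hau}.

\begin{lemma}\label{lem:local}
Let $G$ have VC-dimension at most $v$, and let $X$ be a set of $r\ge2$ vertices that is split by $s$ vertices. Then some $x\in X$ satisfies
$\vfun(x)\le r-1+(v+2)s/r$.
\end{lemma}

\begin{proof}
For $T\subseteq X$, let $W_T$ be the set of vertices $y\notin X$ with $N(y)\cap X=T$, and let $w(T)=|W_T|$. For $x\in X$, put
\[
e(x)=\sum_{T\subseteq X\setminus\{x\}}\min\{w(T),w(T\cup\{x\})\}.
\]
Form a set $S$ from $X\setminus\{x\}$ by adding, for each $T\subseteq X\setminus\{x\}$, the smaller of $W_T$ and $W_{T\cup\{x\}}$, with ties broken arbitrarily.
For a vertex outside $S\cup\{x\}$, its neighbours in $X\setminus\{x\}$ now determine whether it is adjacent to $x$. Hence $\vfun(x)\le r-1+e(x)$, and it suffices to prove that $\sum_{x\in X}e(x)\le(v+2)s$.

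This sum equals the sum of $\min\{w(T),w(T')\}$ over all pairs $\{T,T'\}$ of subsets of $X$ that differ in exactly one element.
Call $T$ \emph{proper} if $T\notin\{\emptyset,X\}$. The weights of the proper sets add up to $s$.
Since $r\ge2$, each pair contains a proper set. A proper set forms at most two pairs with $\emptyset$ and $X$, so the pairs with only one proper set contribute at most $2s$.

For $j\ge1$, let $\mathcal F_j$ be the family of proper sets $T$ with $w(T)\ge j$. It has VC-dimension at most $v$.
A pair of proper sets lies in $\mathcal F_j$ for exactly $\min\{w(T),w(T')\}$ values of $j$. By Theorem~\ref{thm:HLW}, these pairs contribute at most $\sum_j v|\mathcal F_j|=vs$.
\end{proof}

\begin{theorem}\label{thm:upper}
In every semialgebraic class in $\R^d$, each graph $G$ with $n\ge2$ vertices satisfies
\[
\fun(G)=O\bigl(n^{\frac{d-1}{2d-1}}\bigr)
\qquad\text{and}\qquad
\sd(G)=O\bigl(n^{1-\frac1d}\bigr).
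\]
\end{theorem}

\begin{proof}
The class is closed under induced subgraphs, so we only have to find one suitable vertex and one suitable pair in $G$ itself.
If two vertices are mapped to the same point, then no vertex splits them, and each is a function of the other. We may thus assume that $V(G)\subset\R^d$.

We claim that for every $2\le r\le n$ some set of $r$ vertices is split by $O(n(r/n)^{1/d})$ vertices.
Let $\varepsilon=(2Cr/n)^{1/d}$, with $C$ as in Theorem~\ref{thm:TY}. If $\varepsilon>1$, the claim is trivial. Otherwise take the partitions $\Pi,\Pi'$ of $V(G)$ given by that theorem.
For $X\in\Pi$, let $s(X)$ be the total size of the parts $Y\in\Pi'$ for which $(X,Y)$ is not homogeneous. Then $\sum_{X}|X|s(X)\le\varepsilon n^2$.
The partition $\Pi$ has at most $n/(2r)$ parts, so its parts of size at least $r$ cover at least $n/2$ vertices. One of these parts has $s(X)\le2\varepsilon n$.
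Every vertex that splits a subset of $X$ is counted by $s(X)$, so any $r$ vertices of $X$ prove the claim.

The case $r=2$ is the bound on symmetric difference. For functionality, let $\alpha=(d-1)/(2d-1)$ and $r=\max\{2,\lceil n^\alpha\rceil\}$. By Lemma~\ref{lem:local}, some vertex has functionality
$O\bigl(r+(n/r)^{1-1/d}\bigr)$.
This is $O(n^\alpha)$, because $(1-\alpha)(1-1/d)=\alpha$.
\end{proof}

For $d=1$ both bounds are constant, which extends the boundedness result for unit interval graphs from~\cite{AAL21}.

The proof used only bounded VC-dimension and the conclusion of Theorem~\ref{thm:TY}. Every relation definable in a distal structure, and in particular in an o-minimal one, has bounded VC-dimension and satisfies that conclusion with some exponent in place of $d$, by a theorem of Chernikov and Starchenko~\cite{CS}. This gives the following.

\begin{corollary}
For every symmetric relation definable in a distal structure there is $c>0$ such that the $n$-vertex graphs induced by the relation have functionality $O(n^{1/2-c})$.
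\end{corollary}

\section{The bound is attained by every curved relation}
\label{sec:lower}

Throughout this section $d\ge2$. The determinant in the next definition is the rotational curvature of Phong and Stein~\cite{PS}.

\begin{definition}\label{def:curved}
A symmetric relation $\sim$ on $\R^d$ is \emph{curved} if there are distinct points $p,q$ and a $C^2$ function $\Phi$, defined near $(p,q)$, such that
\begin{itemize}
\item near $(p,q)$, we have $x\sim y$ when $\Phi(x,y)>0$ and $x\not\sim y$ when $\Phi(x,y)<0$;
\item at $(p,q)$, we have $\Phi=0$ and
$\det\begin{pmatrix}0&(\nabla_y\Phi)^{T}\\ \nabla_x\Phi&\nabla^2_{xy}\Phi\end{pmatrix}\ne0$;
\item the truth value of $x\sim y$ is constant on pairs of distinct points near $p$, and likewise near $q$.
\end{itemize}
\end{definition}

The relation defining unit ball graphs is curved: take $\Phi=1-\|x-y\|_2^2$ and two points at distance~$1$.
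The same is true for intersections of translates of any convex body $K$ such that the boundary of $K-K$ has a $C^2$ piece of positive Gaussian curvature.
For dot product graphs, take $\Phi=\langle x,y\rangle-1$, $p=2e_1$ and $q=e_1/2$.

We reduce all these classes to one model. Let $P$ and $Q$ be finite subsets of $\R^{d-1}\times\R$ and let $\kappa>0$. A \emph{half-space graph} on the disjoint union of $P$ and $Q$ is a graph in which each of $P,Q$ is a clique or an independent set, and
\[
(a,\xi)\in P\text{ is adjacent to }(b,\eta)\in Q
\quad\Longleftrightarrow\quad
\xi+\eta>\kappa\langle a,b\rangle .
\]

\begin{lemma}\label{lem:model}
For all $P$, $Q$ and $\kappa$, the class of a curved relation contains a half-space graph with these data.
\end{lemma}

\begin{proof}
Rescaling the vectors $a$, we may assume that $\kappa=1$. Decreasing all $\xi$ slightly, we may assume that $\xi+\eta\ne\langle a,b\rangle$ for all pairs.

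Both gradients of $\Phi$ at $(p,q)$ are non-zero. Choose affine coordinates centred at $p$, and others centred at $q$, in which each gradient is the last basis vector. The determinant condition then says that the upper left $(d-1)\times(d-1)$ block of $\nabla^2_{xy}\Phi$ is invertible. After changing the first $d-1$ coordinates at $q$, this block is minus the identity. By Taylor's formula there are quadratic forms $A$ and $B$ such that, for fixed $a,b,s,t$ and $\varepsilon\to0$,
\[
\Phi\bigl((\varepsilon a,\varepsilon^2s),(\varepsilon b,\varepsilon^2t)\bigr)
=\varepsilon^2\bigl(s+t+A(a)+B(b)-\langle a,b\rangle+o(1)\bigr).
\]
Map $(a,\xi)\in P$ to $(\varepsilon a,\varepsilon^2(\xi-A(a)))$ near $p$, and $(b,\eta)\in Q$ to $(\varepsilon b,\varepsilon^2(\eta-B(b)))$ near $q$. For small $\varepsilon$ the edges between $P$ and $Q$ are the required ones. Each side is a clique or an independent set by the last condition of Definition~\ref{def:curved}.
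\end{proof}

In the construction below, the points come in close vertical pairs. A vertex splits the pairs that lie in a thin slab. In view of~\eqref{eq:pairs}, we have to show that many other slabs are needed to cover these pairs. Random points in thin slabs are familiar from Chazelle's lower bounds for range searching~\cite{Cha}.

\begin{lemma}\label{lem:random}
For every large integer $m$ there are $P$ and $Q$ with $|P|=|Q|=32dm^d$ such that every half-space graph on $P$ and $Q$ with $\kappa=1/m$ has functionality $\Omega(m^{d(d-1)/(2d-1)})$.
\end{lemma}

\begin{proof}
Let $0<c\le1/2$ be a constant depending on $d$, to be fixed later, and put
\[
M=4dm,\qquad \gamma=c\,m^{-\frac{(d-1)^2}{2d-1}},\qquad \mu=\gamma m^{d-1}=c\,m^{\frac{d(d-1)}{2d-1}} .
\]
Let $\mathcal C$ be the family of the $2m^{d-1}$ cubes
\[
\sigma\cdot\bigl(i+[0,\tfrac12]^{d-1}\bigr),\qquad \sigma\in\{-1,1\},\quad i\in\{m,\dots,2m-1\}^{d-1}.
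\]
They lie in $[-2m,2m]^{d-1}$, and any two are at $\ell_\infty$-distance at least $1/2$.
For each $C\in\mathcal C$ choose $b_C\in C$ and $\theta_C\in[0,1)$ uniformly at random, all choices being independent. The \emph{stack} of $C$ consists of the $2M$ pairs
\[
\{(b_C,\theta_C+j),\ (b_C,\theta_C+j+\gamma)\},\qquad j=-M,\dots,M-1 .
\]
Let $Q$ be the set of all points in these pairs, and let $P$ be an independent copy of $Q$. Both sets have $32dm^d$ points.

Condition on $P$ and fix $x=(a,\xi)\in P$. We will show that $\vfun(x)\ge\mu/(4d)$ with probability at least $1-2e^{-\mu/10}$, however the two sides are chosen to be cliques or independent sets. As $\mu$ is a positive power of $m$, the lemma then follows by symmetry and a union bound.

For $z=(a',\xi')\in P$, write $h_z(b)=\langle a',b\rangle/m-\xi'$. The vertex $z$ splits the pair with lower point $(b,\eta)$ if and only if
\begin{equation}\label{eq:slab}
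h_z(b)-\gamma<\eta\le h_z(b).
\end{equation}
In particular, $z$ splits at most one pair of each stack. Given $b_C$, it splits a pair in the stack of $C$ with probability at most $\gamma$.

\medskip\noindent\emph{Step 1: $x$ splits many pairs.}
For $b$ in any cube of $\mathcal C$ we have $m\le|\langle a,b\rangle|/m\le M-4m$, and the sign of $\langle a,b\rangle$ depends only on $\sigma$. For one value of $\sigma$, that is, for $m^{d-1}$ cubes, we thus have $\xi\langle a,b\rangle\ge0$. Since $|\xi|\le M+1$, on these cubes $|h_x(b)|\le M-1$. By~\eqref{eq:slab}, each of their stacks contains a pair split by $x$ with probability exactly $\gamma$, independently of the others. By Chernoff's inequality, with probability at least $1-e^{-\mu/8}$,
\begin{equation}\label{eq:many}
\text{$x$ splits a pair in at least $\mu/2$ stacks.}
\end{equation}

\medskip\noindent\emph{Step 2: overlaps with other vertices.}
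For $z=(a',\xi')\in P\setminus\{x\}$, let $E_{z,C}$ be the event that some pair in the stack of $C$ is split by both $x$ and $z$. Put
\[
\lambda_z=2\sum_{C\in\mathcal C}\Pr(E_{z,C})\qquad\text{and}\qquad \rho_z=\|a-a'\|_\infty .
\]
By~\eqref{eq:slab}, the event $E_{z,C}$ requires $b=b_C$ to satisfy
\begin{equation}\label{eq:close}
\bigl|\langle a-a',b\rangle/m-(\xi-\xi')\bigr|<\gamma .
\end{equation}
If $a'=a$, then $|\xi-\xi'|\ge\gamma$ and so $\lambda_z=0$. Otherwise $\rho_z\ge1/2$. Integrating first along a coordinate in which $a$ and $a'$ differ by $\rho_z$, we see that the solutions of~\eqref{eq:close} in $[-2m,2m]^{d-1}$ have volume at most $(4m)^{d-2}\cdot2\gamma m/\rho_z$. The cubes are disjoint, and $b_C$ has density $2^{d-1}$ on $C$. Therefore
\[
\lambda_z\le R/\rho_z,\qquad\text{where } R=8^{d-1}\gamma^2m^{d-1}.
\]
Moreover, \eqref{eq:close} has no solution in $[-2m,2m]^{d-1}$ unless $|\xi-\xi'|\le2d\rho_z$. So for $r\ge1/2$ there are $O(r^d)$ vertices $z$ with $\lambda_z>0$ and $\rho_z\le r$.
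Grouping them according to the power of two $r$ with $r/2<\rho_z\le r$, we obtain
\[
\sum_z\min\{\lambda_z,\lambda_z^{d+1}\}
=O\Bigl(\sum_{r\le R}Rr^{d-1}+\sum_{r>R}R^{d+1}/r\Bigr)=O(R^d),
\]
where the constants depend only on $d$. Since $R^d=8^{d(d-1)}c^{2d-1}\mu$, we can fix $c$ so that
\begin{equation}\label{eq:sum}
\sum_z\min\{\lambda_z,\lambda_z^{d+1}\}\le\mu/16 .
\end{equation}

\medskip\noindent\emph{Step 3: few pairs can be covered in large groups.}
An \emph{assignment} is a map $f$ from a subset $D_f$ of $\mathcal C$ to $P\setminus\{x\}$ that takes each of its values at least $d+1$ times. It is \emph{valid} if $E_{f(C),C}$ holds for every $C\in D_f$. Different stacks are independent, so
\[
\sum_f2^{|D_f|}\Pr(f\text{ is valid})
=\sum_f\prod_{C\in D_f}2\Pr(E_{f(C),C})
\le\prod_z\Bigl(1+\sum_{j\ge d+1}\frac{\lambda_z^j}{j!}\Bigr).
\]
Each factor on the right is at most $e^{\lambda_z}$, and it is at most $1+\lambda_z^{d+1}$ when $\lambda_z\le1$. By~\eqref{eq:sum}, the product is at most $e^{\mu/16}$. Hence, with probability at least $1-2^{-\mu/4}e^{\mu/16}\ge1-e^{-\mu/10}$,
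\begin{equation}\label{eq:few}
\text{every valid assignment has $|D_f|<\mu/4$.}
\end{equation}

Suppose finally that~\eqref{eq:many} and~\eqref{eq:few} hold and that $x$ is a function of $S$. By~\eqref{eq:pairs}, each of the pairs in~\eqref{eq:many} can be charged to a vertex of $S$ that belongs to it or splits it.
These pairs are disjoint subsets of $Q$, and $Q$ is a clique or an independent set, so a vertex of $S\cap Q$ is charged at most once.
The vertices charged more than $d$ times therefore lie in $P\setminus\{x\}$, and their charges form a valid assignment. It follows that $\mu/2\le d|S|+\mu/4$, that is, $|S|\ge\mu/(4d)$.
\end{proof}

Together with Theorem~\ref{thm:upper}, the two lemmas give our main result.

\begin{theorem}\label{thm:main}
Let $d\ge2$. The class of every curved relation on $\R^d$ contains $n$-vertex graphs of functionality $\Omega(n^{(d-1)/(2d-1)})$. If the relation is also semialgebraic, the maximum functionality of an $n$-vertex graph in the class is
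\[
\Theta\bigl(n^{\frac{d-1}{2d-1}}\bigr).
\]
In particular, this is the maximum for unit ball graphs and for dot product graphs in $\R^d$.
\end{theorem}

The shapes themselves need not be round for the lower bound to apply.

\begin{corollary}\label{cor:tilted}
Let $d\ge2$ and fix a neighbourhood of the identity in the rotation group of $\R^d$. Among the intersection graphs of $n$ unit boxes, each turned by a rotation from this neighbourhood, there are graphs of functionality $\Omega(n^{(d-1)/(2d-1)})$.
\end{corollary}

\begin{proof}
We realise a half-space graph on given $P$ and $Q$, assuming as before that $\kappa=1$ and that there are no ties. Write the points of $\R^d$ as $(w,t)$ with $t\in\R$, and let $\varepsilon>0$ be small.
Represent $(a,\xi)\in P$ by a unit box, turned by $O(\varepsilon)$, that lies above the hyperplane $t=\varepsilon\langle a,w\rangle-\varepsilon^2\xi$ and has a facet in this hyperplane with centre $(0,-\varepsilon^2\xi)$.
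Fix a slightly turned unit box $K$ with a unique highest corner. Represent $(b,\eta)\in Q$ by the translate of $K$ whose highest corner is $(\varepsilon b,\varepsilon^2\eta)$.

For small $\varepsilon$ both sides are cliques. Boxes from different sides meet exactly when the highest corner of the second lies above the hyperplane of the first, that is, when $\xi+\eta>\langle a,b\rangle$. Now apply Lemma~\ref{lem:random}.
\end{proof}

\section{Symmetric difference of semialgebraic graphs and interval graphs}
\label{sec:sd}

The second bound in Theorem~\ref{thm:upper} is tight for the same classes. Here a lattice suffices.

\begin{theorem}\label{thm:sd}
Let $d\ge2$. In the class of a curved semialgebraic relation on $\R^d$, the maximum symmetric difference of an $n$-vertex graph is $\Theta(n^{1-1/d})$.
\end{theorem}

\begin{proof}
Let $m\ge4$, $M=32dm$, $\kappa=8/m$ and $I=\{m,\dots,2m-1\}^{d-1}$. Let $P$ and $Q$ be copies of $(I\cup-I)\times\{-M,\dots,M\}$. They have $\Theta(m^d)$ points. By Lemma~\ref{lem:model}, it is enough to show that $\vsd(x,z)\ge m^{d-1}/2$ for any two vertices $x,z$ of a half-space graph with these data.

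By symmetry, let $x=(a,\xi)\in P$. It is adjacent to $(b,\eta)\in Q$ exactly when $\eta>h_x(b)$, where $h_x(b)=\kappa\langle a,b\rangle-\xi$.
Let $J$ be one of $I$ and $-I$ on which $\xi\langle a,b\rangle\ge0$. Since $8m\le\kappa|\langle a,b\rangle|\le M-32m$, we have $|h_x(b)|\le M-1$ for all $b\in J$.
In particular, $x$ has at least $m^{d-1}$ neighbours and at least $m^{d-1}$ non-neighbours in $Q$. As $Q$ is a clique or an independent set, $\vsd(x,z)\ge m^{d-1}-1$ for every $z\in Q$.

Now let $z=(a',\xi')\in P$. If $b\in J$ and $|h_x(b)-h_z(b)|\ge1$, then some vertex $(b,\eta)\in Q$ with $|\eta-h_x(b)|\le1$ splits $\{x,z\}$.
When $a'=a$, this inequality holds for all $b\in J$. Otherwise, consider a coordinate in which $a$ and $a'$ differ. Along this coordinate $h_x-h_z$ changes monotonically in steps of at least $8/m$. So on each line of $J$ in this direction, the inequality fails for at most $m/4+1\le m/2$ of the $m$ points.
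\end{proof}

Interval graphs form a semialgebraic class in $\R^2$, but they satisfy the stronger bound $\sd(G)=O(n^{1/3})$, proved in~\cite{DFOPSV}. The examples of~\cite{DLMSZ} consist of three cliques in a row, with nested neighbourhoods between consecutive cliques. With a fourth clique, the upper bound can be attained.

\begin{theorem}\label{thm:interval}
For every $k\ge2$ there is an interval graph with $2k^3+2k^2$ vertices and symmetric difference at least $k-1$. Hence the maximum symmetric difference of an $n$-vertex interval graph is $\Theta(n^{1/3})$.
\end{theorem}

\begin{proof}
Let $t=k^2$ and $T=\{(p,q)\in[t]^2: p\equiv q \pmod k\}$. Every element of $[t]$ occurs exactly $k$ times in each coordinate of $T$. Take the four families of open intervals
\begin{align*}
A&=\{(0,i): i\in[t]\}, & B&=\{(p,t+q):(p,q)\in T\},\\
C&=\{(t+p,2t+q):(p,q)\in T\}, & D&=\{(2t+i,3t+1): i\in[t]\}.
\end{align*}
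Each family is a clique, and edges between different families occur only for $A$ and $B$, for $B$ and $C$, and for $C$ and $D$. We check all pairs of vertices.

\medskip\noindent\emph{Case 1: both vertices are in $A$, or both are in $D$.}
Let their indices be $i<j$. In $A$, they are split by the $k$ vertices of $B$ with $p=i$. In $D$, they are split by the $k$ vertices of $C$ with $q=j$.

\medskip\noindent\emph{Case 2: both vertices are in $B$.}
Let their indices be $(p,q)$ and $(p',q')$ with $q\le q'$. If $q<q'$, they are split by the $k$ vertices of $C$ with first index $q$. If $q=q'$, they are split by $|p-p'|\ge k$ vertices of $A$.

\medskip\noindent\emph{Case 3: both vertices are in $C$.}
Let their indices be $(p,q)$ and $(p',q')$ with $p\le p'$. If $p<p'$, they are split by the $k$ vertices of $B$ with second index $p'$. If $p=p'$, they are split by $|q-q'|\ge k$ vertices of $D$.

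\medskip\noindent\emph{Case 4: the vertices are in different families.}
One of the two families contains $k$ vertices with no neighbour in the other. This is clear for non-consecutive families. For the three consecutive pairs, take the vertices of $B$ with $p=1$, those of $B$ with $q=1$, and those of $C$ with $q=1$, respectively. At least $k-1$ of these vertices split the given pair.
\end{proof}

\section{Functionality is hard to approximate}
\label{sec:hard}

We now turn to general graphs and reduce from the clique problem. The reduction uses two ingredients. One is a $C_4$-free graph, similar to the polarity graphs of~\cite{ERS}, which has large functionality. The other is the fact, exploited in~\cite{DFOPSV}, that a few vertices of a dense random graph tell almost all the other vertices apart.

Let $F$ be a graph on $[N]$ with at least one edge, and let $q$ be a prime with $N<q\le2N$. Define a random graph $G_F$ on the $n=Nq$ vertices of $[N]\times\mathbb Z_q$. We call $\{u\}\times\mathbb Z_q$ the \emph{fibre} of $u$. Fibres are independent sets. For $u\ne v$, the adjacency of $(u,i)$ and $(v,j)$ is decided as follows.
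\begin{itemize}
\item If $uv\in E(F)$, they are adjacent exactly when $i+j\equiv u\cdot v\pmod q$.
\item If $uv\notin E(F)$, it is decided by an independent fair coin.
\end{itemize}

\begin{lemma}\label{lem:reduction}
Let $\omega=\omega(F)$ and $\ell=\lceil4\log_2n\rceil$. With probability at least $1-1/(n-1)$,
\[
(\omega-1)/2\le\fun(G_F)\le3\ell^2\omega .
\]
\end{lemma}

\begin{proof}
The lower bound always holds, by the argument of~\cite[Lemma~4.1]{DLMSZ}. The fibres of a maximum clique of $F$ induce an $(\omega-1)$-regular graph on $q\omega$ vertices. In this graph, distinct vertices $(u,i)$ and $(u',i')$ have at most one common neighbour $(v,j)$, since it must satisfy $i-i'\equiv(u-u')v\pmod q$.
Let $x$ be a vertex and let $S$ be a set of fewer than $(\omega-1)/2$ other vertices. The closed neighbourhood of a vertex of $S$ contains at most two neighbours of $x$, so some neighbour of $x$ avoids all these closed neighbourhoods. So does some non-neighbour other than $x$, because $(|S|+1)\omega<q\omega$. Thus $x$ is not a function of $S$.

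For the upper bound, say that a set $A\subseteq V(G_F)$ \emph{resolves} a vertex $y\notin A$ if at least $\ell$ of the adjacencies between $y$ and $A$ are decided by coins. A pair of vertices outside $A$ is \emph{bad} for $A$ if at least one of them is resolved by $A$ and they have the same neighbours in $A$.
A given pair is bad with probability at most $2^{-\ell}\le n^{-4}$, and these events are independent for disjoint pairs. The probability that some non-empty set $A$ has $|A|$ disjoint bad pairs is therefore at most
$\sum_{a\ge1}n^{a}n^{2a}n^{-4a}=1/(n-1)$.
Assume that this does not happen. Taking a maximal family of disjoint bad pairs, we obtain for each non-empty $A$ a set $Z_A$ of at most $2|A|$ vertices that meets every bad pair.

Let $H$ be an induced subgraph of $G_F$. We use the following observation. Let $x\in V(H)$, let $A\subseteq V(H)\setminus\{x\}$ be non-empty, and let $Y$ be the set of neighbours of $x$ in $H-A$ that are not resolved by $A$. Then
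\begin{equation}\label{eq:resolve}
\vfun_H(x)\le3|A|+|Y| .
\end{equation}
Indeed, suppose that two distinct vertices of $H$ outside $A\cup Z_A\cup Y\cup\{x\}$ have the same neighbours in $A$. They do not form a bad pair, so neither is resolved, and hence neither is adjacent to $x$.

Let $U$ be the set of vertices of $F$ whose fibres meet $H$. Remove a maximal clique from $F[U]$, then a maximal clique from what remains, and so on, until $\ell$ cliques have been removed or nothing is left. Let $U_0$ be the set of removed vertices. Then $|U_0|\le\ell\omega$, and every vertex of $U\setminus U_0$ has at least $\ell$ non-neighbours in $U_0$.

\medskip\noindent\emph{Case 1: every fibre contains at most $\ell$ vertices of $H$.}
Let $A$ consist of the vertices of $H$ in the fibres of $U_0$, so that $|A|\le\ell^2\omega$. If $A=V(H)$, every vertex of $H$ has functionality less than $\ell^2\omega$. Otherwise pick $x\in V(H)\setminus A$. All vertices of $H-A$ are resolved, so~\eqref{eq:resolve} gives $\vfun_H(x)\le3\ell^2\omega$.

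\medskip\noindent\emph{Case 2: the fibre of some $u$ contains more than $\ell$ vertices of $H$.}
Let $x$ be one of them. Let $A$ consist of $\ell$ others, together with one vertex of $H$ from the fibre of each $v\in U_0\setminus\{u\}$.
A vertex of $H-A$ in the fibre of $v$ is resolved if $v\notin U_0$, and also if $v\ne u$ and $uv\notin E(F)$. Each of the remaining fibres, of which there are at most $\ell\omega$, contains at most one neighbour of $x$. By~\eqref{eq:resolve}, $\vfun_H(x)\le3(\ell+\ell\omega)+\ell\omega\le3\ell^2\omega$.
\end{proof}

\begin{theorem}\label{thm:hard}
Let $0<\varepsilon<1/2$. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no polynomial-time algorithm approximates the functionality of $n$-vertex graphs within a factor of $n^{1/2-\varepsilon}$.
\end{theorem}

\begin{proof}
The graph $G_F$ can be sampled in polynomial time and has at most $2N^2$ vertices. By Lemma~\ref{lem:reduction}, such an algorithm would estimate $\omega(F)$ within a factor of $O(N^{1-2\varepsilon}\log^2N)$ with high probability. Estimating $\omega(F)$ within $N^{1-\varepsilon}$ is $\mathsf{NP}$-hard~\cite{Has,Zuc}.
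\end{proof}

The exponent cannot be improved. The graphs of functionality $0$ are the threshold graphs, which are recognisable in polynomial time, and all other graphs have functionality between $1$ and $O(\sqrt{n\log n})$ by~\cite{DFOPSV}.

\section{Conclusion}
\label{sec:con}

We have determined the largest order of growth of functionality and of symmetric difference for semialgebraic classes in each dimension. Table~\ref{tab} lists the outcome for some familiar classes.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
 & Functionality & Symmetric difference\\
\hline
interval graphs & bounded~\cite{DLMSZ} & $\Theta(n^{1/3})$ (Theorem~\ref{thm:interval} and~\cite{DFOPSV})\\
\hline
unit disk graphs & $\Theta(n^{1/3})$ (Theorem~\ref{thm:main}) & $\Theta(n^{1/2})$ (Theorem~\ref{thm:sd})\\
\hline
unit ball graphs in $\R^d$ & $\Theta(n^{(d-1)/(2d-1)})$ (Theorem~\ref{thm:main}) & $\Theta(n^{1-1/d})$ (Theorem~\ref{thm:sd})\\
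\hline
\end{tabular}
\caption{Maximum values on $n$-vertex graphs. No semialgebraic class in $\R^d$ exceeds the last row.}\label{tab}
\end{table}

Our results do not give the order for every individual class. The lower bounds do not apply to axis-parallel boxes. Disks of arbitrary radii and arbitrarily rotated unit squares both have three parameters, and our bounds place their maximum functionality between $n^{1/3}$ and $n^{2/5}$, up to constant factors. What are the correct exponents?

Theorem~\ref{thm:hard} relies on a randomised reduction, and it would be good to derive it from $\mathsf P\ne\mathsf{NP}$ alone. It also concerns growing values of the parameter, so it does not settle the recognition of graphs of functionality at most $k$ for a fixed $k$.

Finally, functionality was introduced with implicit representations in mind. The present results do not determine the length of adjacency labels, either for semialgebraic graphs or for graphs of bounded functionality.

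\end{document}
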